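\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\bG{\mathbf{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\fp{\mathfrak{p}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SU{\operatorname{SU}}
\newcommand\SO{\operatorname{SO}}
\newcommand\tr{\operatorname{tr}}
\newcommand\vol{\operatorname{vol}}

\begin{document}
\title{Lattices of minimal covolume in rank one groups\\ of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected absolutely almost simple group of rank one over $\F_q((t))$. We compare the covolumes of all its lattices, arithmetic or not, and find that the answer to Lubotzky's question depends on ramification. If $G$ is tame, we compute the minimal covolume; in odd characteristic, only non-uniform lattices attain it. If $G$ is wild and the discriminant has valuation at least $40$, every lattice of minimal covolume is uniform. For wild $\SU_3$ we find the exact threshold and the minimal lattices beyond it. They are free products of two cyclic groups of order $q+1$, and for $q>2$ none of them is arithmetic. This gives infinitely many simple groups over one field which contain non-uniform arithmetic lattices, but whose minimal lattices are all uniform and non-arithmetic.
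\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A brief history}

The smallest lattices in $\SL_2(\R)$ and $\SL_2(\mathbb{C})$ are uniform and arithmetic, by work of Siegel \cite{Siegel} and of Gehring, Marshall and Martin \cite{GM,MM}. Lubotzky \cite{Lub90} found that in $\SL_2(\F_q((t)))$ the minimum is attained by the non-uniform lattice $\SL_2(\F_q[t^{-1}])$, and asked which of the two behaviours is typical.

Later results have favoured the non-uniform one. Salehi Golsefidy \cite{SG09,SG13} established it for most groups of higher rank over $\F_q((t))$. Thilmany \cite{Thi} proved that $\SL_n(\Z)$ is the smallest lattice in $\SL_n(\R)$ for $n\geq3$, and D\v{z}ambi\'c, Holm and K\"ohl \cite{DHK} obtained the symplectic analogue. These proofs begin with Margulis' arithmeticity theorem, which fails in rank one. There a second question arises, pointed out in \cite{Thi}: must a lattice of minimal covolume be arithmetic?

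Over non-archimedean fields, the results in rank one known to us concern $\SL_2$. Lubotzky and Weigel \cite{LW} and Du \cite{Du} treated characteristic zero, where every lattice is uniform. Capdeboscq and Thomas \cite{CT} extended Lubotzky's results to Kac--Moody groups acting on trees.

Here we take up both questions for simply connected groups of rank one in positive characteristic. Lubotzky's theorem extends to all tame groups. For wild groups of large discriminant its conclusion is reversed, and the minimal lattices can all fail to be arithmetic.

\subsection{Outline}

Let $\bG$ be a simply connected absolutely almost simple group of rank one over $K=\F_q((t))$, and let $G=\bG(K)$. The splitting field $L$ of the quasi-split inner form of $\bG$ has degree at most $2$ over $K$. We call $G$ \emph{wild} if $q$ is even and $L/K$ is ramified, and \emph{tame} otherwise. In the wild case the valuation $\delta$ of the discriminant of $L/K$ is a positive even integer, and every such integer occurs.

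The Bruhat--Tits tree of $G$ has valences $a+1\leq b+1$. Let $\tau$ be the index of the pro-$p$ radical in an Iwahori subgroup, give Iwahori subgroups Haar measure $1$, and set
\[
\nu=\frac{a+1}{(ab-1)\,\tau}.
\]

\begin{thm*}\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item If $G$ is tame, the minimal covolume of a lattice in $G$ is $\nu$. It is attained by a non-uniform lattice and, unless $a=b=2$, by no uniform one.
\item If $G$ is wild and $\delta\geq40$, then lattices of minimal covolume exist and are all uniform. If moreover $\bG$ has type ${}^2\mathrm{D}_4$, none of them is arithmetic.
\item Let $G$ be a wild group $\SU_3$. If $\delta=2$, the conclusions of (i) hold. If $\delta\geq4$, the minimal covolume is $1$, and the lattices attaining it are exactly the free products $C*C'$ of two cyclic groups of order $q+1$ fixing adjacent vertices. They are uniform, and if $q>2$ none of them is arithmetic.
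\end{enumerate}
\end{thm*}

For example, $\nu=(q-1)/(q^d-1)^3$ for $\SL_2(D)$, where $D$ is a central division algebra of degree $d$. For unramified $\SU_3$, $\nu=1/((q-1)(q^4-1))$. Over a fixed $K$ of characteristic $2$, part (ii) applies to all but finitely many of the groups other than $\SL_2(D)$. Non-uniform lattices do exist in these groups \cite{Lub91}. For $\SU_3$ one can write $L=K(\lambda)$ with $\lambda^2+\lambda\in\F_q[t^{-1}]$ and take the arithmetic group $\SU_3(\F_q[t^{-1},\lambda])$.

The theorem leaves undecided the wild groups of types ${}^2\mathrm{A}_3$ and ${}^2\mathrm{D}_4$ with $\delta<40$, a finite list for each $K$. It also falls short of the real groups $\SO(n,1)$ and $\SU(n,1)$, about which our method says nothing.

The proof starts from a theorem of Gille, which attaches an end of the tree to every edge whose stabilizer has order divisible by $p$. This gives the lower bound $\nu$ (section \ref{lower}), and twisted loop groups attain it in the tame case (section \ref{tame}). In a wild group, the commutator of two unipotent elements can fix much more of the tree than the elements themselves. A discrete unipotent group must then be sparse, and every cusp has large volume (section \ref{wild}). For $\SU_3$, the same observation applied to squares gives the exact threshold (section \ref{su3}). Arithmeticity is excluded in section \ref{arith}.

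\subsection{Notation and preliminaries}

For Bruhat--Tits theory and the classification of groups over local fields we refer to \cite{Tits,BT}, and for groups acting on trees to \cite{Serre}.

\begin{itemize}[itemsep=1pt]
\item $p$ is the characteristic of $K$, $\cO=\F_q[[t]]$, and $v$ is the valuation with $v(t)=1$, extended to $L$.
\item $\overline{\F}$ is an algebraic closure of $\F_q$, and $\breve K=\overline{\F}((t))$.
\item $X$ is the tree of $G$. A vertex $x$ lies on $n(x)+1$ edges, so $n(x)\in\{a,b\}$. Stabilizers are denoted by subscripts.
\item $G$ preserves the two types of vertices and is transitive on edges. The stabilizer of a vertex or edge is an extension of the group of $\F_q$-points of a connected reductive group by a pro-$p$ group. For an edge, this finite quotient is a torus of order $\tau$, prime to $p$.
\item The stabilizer of an end $\xi$ of $X$ is a minimal parabolic subgroup. Its unipotent radical $U_\xi$ acts simply transitively on the other ends.
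\item In the wild case we put $g=\delta/2-1$. The formula for the trace of an ideal \cite[ch.~V, \S3]{SerreLF} gives
\begin{equation}\label{trace}
v(\tr_{L/K}z)\geq v(z)+g+\tfrac12\qquad(z\in L),\tag{T}
\end{equation}
and likewise for $L\breve K/\breve K$.
\end{itemize}

\section{The setting}

A discrete subgroup $\Gamma$ of $G$ has covolume
\begin{equation}\label{vol}
\mu(G/\Gamma)=\sum_e\frac1{\#\Gamma_e}=\sum_x\frac{n(x)+1}{\#\Gamma_x}.\tag{V}
\end{equation}
Here $e$ runs over the $\Gamma$-orbits of edges, and $x$ over the $\Gamma$-orbits of vertices of one chosen type. It is a uniform lattice exactly when there are finitely many orbits.

Gille \cite{Gille} proved the following conjecture of Tits. If $k$ is a field of characteristic $p$ with $[k:k^p]\leq p$, and $\mathbf H$ is a simply connected semisimple $k$-group, then every unipotent subgroup of $\mathbf H(k)$ lies in the unipotent radical of a parabolic $k$-subgroup. A nontrivial element of $U_\xi$ fixes no end other than $\xi$, so in our situation this gives:

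\begin{lem}\label{gille}
A nontrivial finite $p$-subgroup of $G$ fixes exactly one end $\xi$, and it is contained in $U_\xi$.
\end{lem}

Given an end $\xi$, write $U=U_\xi$ and choose a line $(e_j)_{j\in\Z}$ of consecutive edges, tending to $\xi$ as $j\to-\infty$. The stabilizers $U_j$ of the $e_j$ in $U$ form a decreasing sequence of compact open subgroups, with union $U$ and trivial intersection. The orbits $E_j=Ue_j$ partition the edges of $X$, and we call them \emph{levels}. An edge of $E_j$ has one \emph{parent} in $E_{j-1}$ and $n_j=[U_j:U_{j+1}]$ \emph{children} in $E_{j+1}$. The numbers $n_j$ alternate between $a$ and $b$. Any two edges have a common ancestor.

An element of $G_\xi$ either preserves each level or is hyperbolic. In the second case, the iterated conjugates of any $u\in U$ by this element, or by its inverse, tend to $1$.

\section{A lower bound on the covolume}\label{lower}

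\subsection{The uniform case}

\begin{lem}\label{uniform}
A uniform lattice $\Gamma$ has no element of order $p$, and $\mu(G/\Gamma)$ is a positive integer multiple of $1/\tau$. There is a uniform lattice of covolume $(a+1)(b+1)$.
\end{lem}
\begin{proof}
The $G$-conjugacy class of an element of a uniform lattice is closed. By lemma \ref{gille}, the class of an element of order $p$ accumulates at $1$. So $\Gamma$ has no such element, each $\#\Gamma_e$ divides $\tau$, and \eqref{vol} gives the first assertion.

The second is the Schottky construction of \cite{Lub91}. View $X$ as the universal cover of the complete bipartite graph $Y$ with valences $a+1$ and $b+1$, and lift a spanning tree of $Y$ to a subtree of $X$. Each remaining edge of $Y$ has two lifts that touch this subtree, and they touch it at vertices of opposite types. Choose an element of $G$ taking one lift to the other. By ping-pong, these elements generate a group acting freely on $X$ with quotient $Y$.
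\end{proof}

\subsection{The non-uniform case}

Let $\Gamma$ be a non-uniform lattice. The structure of its cusps is known from work of Raghunathan, Lubotzky and Baumgartner \cite{Rag,Lub91,Bau}. We derive the quantitative form that we need from lemma \ref{gille}.

Each $\Gamma_e$ has a normal Sylow $p$-subgroup $P_e$, whose index divides $\tau$. The sum \eqref{vol} converges and has infinitely many terms, so some $P_e$ is nontrivial. Let $\xi$ be the end that it fixes, and put
\[
\Lambda=\Gamma\cap U_\xi,\qquad H=\{e\mid\Lambda_e\neq1\}.
\]
By lemma \ref{gille}, an edge $e$ lies in $H$ if and only if $P_e$ is nontrivial and fixes $\xi$, in which case $P_e=\Lambda_e$. Consequently an element of $\Gamma$ taking some edge of $H$ into $H$ fixes $\xi$. Since $\Gamma$ is discrete and $\Lambda\neq1$, the group $\Gamma_\xi$ preserves each level. Thus edges of $H$ in different levels are inequivalent under $\Gamma$. Note also that $H$ contains the parent of each of its edges.

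\begin{lem}\label{cusp}
There is a largest $j_0$ for which $H$ meets $E_{j_0}$. The group $\Lambda$ is cocompact in $U$, and $[\Gamma_\xi:\Lambda]$ divides $\tau$. Whenever $E_j\subset H$, we have
\[
\mu(G/\Gamma)>m_j:=\frac{\vol(\Lambda\backslash U)}{[\Gamma_\xi:\Lambda]\,\vol(U_j)}.
\]
\end{lem}
\begin{proof}
Call $e\in H$ \emph{terminal} if one of its children is not in $H$. Then $\Lambda_e$ acts freely on the orbit of this child, so $\#\Gamma_e\leq b\tau$. By \eqref{vol}, only finitely many levels contain terminal edges.

Suppose that an edge of $H$ had level larger than all of these. All its descendants would lie in $H$. Along a ray of descendants, the groups $\Lambda_e$ would form a decreasing sequence of nontrivial finite groups, and their intersection would fix a second end. This is impossible, so $j_0$ exists.

If $j\leq j_0$ is smaller than the level of every terminal edge, then $E_j\subset H$, since every edge of $E_j$ has a common ancestor with an edge of $H\cap E_j$. Any finite subset of $\Gamma_\xi$ fixes $e_j$ for $j$ small enough, and $[\Gamma_{e_j}:\Lambda_{e_j}]$ then divides $\tau$. Hence $[\Gamma_\xi:\Lambda]$ divides $\tau$.

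As $E_j=U/U_j$, the number $m_j$ is the sum of $1/\#(\Gamma_\xi)_e$ over the $\Gamma_\xi$-orbits in $E_j$. If $E_j\subset H$, this is a proper subsum of \eqref{vol}. This proves the inequality and shows that $\vol(\Lambda\backslash U)$ is finite. Finally, $\Lambda$ acts freely on $E_{j_0+1}$, hence with finitely many orbits, so it is cocompact in $U$.
\end{proof}

\begin{prop}\label{bound}
Every lattice in $G$ has covolume at least $\nu$. For a uniform lattice the inequality is strict unless $a=b=2$.
\end{prop}
\begin{proof}
For uniform lattices, use lemma \ref{uniform} and the inequality $a+1\leq ab-1$, which is strict unless $a=b=2$.

Let $\Gamma$ be non-uniform. Letting $\Lambda_e$ act on the children of $e$, we see by descending induction that $\#\Lambda_e\leq n_jn_{j+1}\cdots n_{j_0}$ for $e\in E_j$ and $j\leq j_0$. Each of these levels meets $H$, so
\[
\mu(G/\Gamma)\geq\frac1\tau\sum_{j\leq j_0}\frac1{n_j\cdots n_{j_0}}
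\geq\frac1\tau\Bigl(\frac1b+\frac1{ab}+\frac1{ab^2}+\frac1{a^2b^2}+\cdots\Bigr)=\nu.\qedhere
\]
\end{proof}

\section{The bound is attained in the tame case}\label{tame}

\begin{lem}\label{ray}
Let $(x_i)_{i\in\Z}$ be a line in $X$ with $n(x_0)=b$, and let $f_i=[x_i,x_{i+1}]$. Suppose that a discrete subgroup $\Gamma$ of $G$ contains
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item a subgroup of order $\tau$ fixing the line pointwise;
\item a subgroup fixing $x_0$ and transitive on the edges at $x_0$;
\item for each $i\geq0$, a subgroup fixing $f_i,f_{i+1},\dots$ and transitive on the edges at $x_i$ other than $f_i$.
\end{enumerate}
Then $\Gamma$ is a non-uniform lattice of covolume $\nu$.
\end{lem}
\begin{proof}
By (b), (c) and the connectedness of $X$, every edge is equivalent under $\Gamma$ to some $f_i$ with $i\geq0$. Let $B_{-1}$ be the group in (a), and let $B_i$ be generated by $B_{i-1}$ and the $i$-th group in (c). Then $B_i$ fixes $f_i$, and $\#B_i\geq n(x_i)\,\#B_{i-1}$. Thus $\#\Gamma_{f_i}\geq\tau\,n(x_0)\cdots n(x_i)$, and \eqref{vol} gives $\mu(G/\Gamma)\leq\nu$. Equality follows from proposition \ref{bound}. The stabilizers have unbounded order, so $\Gamma$ is not uniform.
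\end{proof}

\begin{prop}\label{loop}
If $G$ is tame, it contains a non-uniform lattice of covolume $\nu$.
\end{prop}

The lattice is a parahoric subgroup at $t=\infty$ of a twisted loop group. Lattices of this kind are familiar from Kac--Moody theory \cite{CG,Remy}.

\begin{proof}
We may choose $t$ so that $L$ is $K$, $\F_{q^2}((t))$ or $K(\sqrt t)$, the last only for $p$ odd. The quasi-split inner form $\bG^*$, with a pinning, is then defined over $\F_q[t^{\pm1}]$. Put $R=\overline{\F}[t^{\pm1}]$. Let $\cA$ be the standard apartment of $\bG^*(\breve K)$, and $S$ the group of $\overline{\F}$-points of the corresponding split torus.

We recall the standard structure of the twisted loop group $\bG^*(R)$; see \cite{PR,MPS}. To each affine root $\psi$ corresponds a subgroup $X_\psi\cong\overline{\F}$, given by monomials in the coordinates of the pinning, which fixes the half-apartment $\{\psi\geq0\}$. For $x\in\cA$, the group
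\[
M_x=\langle S,\ X_\psi\mid\psi(x)=0\rangle
\]
maps isomorphically onto the reductive quotient of the parahoric at $x$. The standard apartment of $\bG^*(\overline{\F}((t^{-1})))$ can be identified with $\cA$ so that $X_\psi$ fixes $\{\psi\leq0\}$ in that building.

By the classification of inner forms, $G$ is the group of fixed points in $\bG^*(\breve K)$ of $F=\operatorname{Int}(n)\circ F^*$. Here $F^*$ is the Frobenius, and $n$ is an element of the adjoint group preserving $\cA$ and an $F^*$-stable alcove in it. By Lang's theorem only the image of $n$ in the extended affine Weyl group matters, so we may take $n$ monomial. Then $F$ preserves $S$ and permutes the $X_\psi$. The fixed set $\cA^F$ is a line of $X$, whose open edges lie in open alcoves of $\cA$.

Number the vertices of this line so that $n(x_0)=b$, and put
\[
\breve\Gamma=\langle S,\ X_\psi\mid\psi(x_0)\leq0\rangle,\qquad\Gamma=\breve\Gamma^F.
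\]
The group $\breve\Gamma$ fixes $x_0$ in the building at infinity. In a faithful representation, its matrix entries are therefore Laurent polynomials of degree bounded above. It meets a deep enough congruence subgroup at $t=0$ trivially, so $\Gamma$ is discrete.

The groups $S^F$ and $M_{x_0}^F$ satisfy (a) and (b) of lemma \ref{ray}. For $i\geq0$, let $N_i$ be generated by the $X_\psi$ with $\psi(x_i)=0<\psi(x_{i+1})$. These roots satisfy $\psi(x_0)\leq0$, so $N_i\subset\breve\Gamma$, and $N_i$ fixes $f_i,f_{i+1},\dots$. It is the unipotent radical of the Borel subgroup of $M_{x_i}$ corresponding to $f_i$. Hence $N_i^F$ satisfies (c).
\end{proof}

\section{Wild ramification makes cusps large}\label{wild}

From now on $G$ is wild. By the tables of \cite{Tits}, $\bG$ has type ${}^2\mathrm{A}_2$, ${}^2\mathrm{A}_3$ or ${}^2\mathrm{D}_4$. The circled nodes of its index are the two end nodes in type $\mathrm A$, and the central node in type $\mathrm{D}_4$.

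In all three cases $U$ is thus a Heisenberg group. Its center $Z\cong K$ is the root group of the highest root $\theta$. The quotient $V=U/Z$ is a $K$-vector space of dimension $2d$, with $d=1,2,4$ respectively. The commutator defines an alternating form $\omega:V\times V\to Z$, which is nondegenerate because the structure constants are $\pm1$. Let $Z_j=Z\cap U_j$, and let $V_j$ be the image of $U_j$ in $V$.

For $\SU_3$, with the antidiagonal hermitian form, $U$ consists of the matrices
\[
u(x,y)=\begin{pmatrix}1&x&y\\0&1&\bar x\\0&0&1\end{pmatrix},\qquad x,y\in L,\quad y+\bar y=x\bar x.
\]
Here $V=L$ and $\omega(x,x')=\tr(x\bar x')$. With a suitable numbering, $U_j$ is defined by $v(y)\geq j/2$ \cite[\S1.15]{Tits}. By \eqref{trace},
\begin{equation}\label{deep}
u(x,y)\in U_j\quad\Longrightarrow\quad 2v(x)\geq\tfrac j2+g+\tfrac12.
\end{equation}

\begin{lem}\label{gram}
Identify $Z$ with $K$ so that $Z_j=\cO$. Then $V_j$ is contained in an $\cO$-lattice $M$ of $V$ on which $\omega$ is integral, with Gram determinant of valuation at least $4g$.
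\end{lem}
\begin{proof}
For $\SU_3$, let $M$ be defined by the inequality in \eqref{deep}. In the coordinates above, \eqref{trace} gives $v(\omega(x,x'))\geq j/2+2g+1$ on $M$. So $\omega(M,M)\subset t^{2g}Z_j$, as required.

In the other two cases we pass to $\breve K$, over which $\bG$ is quasi-split. Take a Frobenius-stable apartment containing the line $(e_i)$, and an interior point $y$ of $e_j$. The stabilizer of $y$ in $U(\breve K)$ is the product of its intersections with the root groups. In Chevalley--Steinberg coordinates \cite[\S\S4.1--4.2]{BT}, the root group of $\alpha$ is $\breve K$ or $L\breve K$, and this intersection is $\{z\mid v(z)\geq-\alpha(y)\}$.

The image of the stabilizer in $V\otimes\breve K$ is therefore a Frobenius-stable lattice $\bigoplus_\alpha\breve M_\alpha$. It descends to an $\cO$-lattice $M$ containing $V_j$. The stabilizer is a group, so $\omega(M,M)\subset Z_j$.

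The summand of $\alpha$ pairs only with that of $\theta-\alpha$. Exactly two summands are copies of $L\breve K$, and they pair with each other. They come from the Galois orbits of absolute roots
\begin{gather*}
\{\alpha_1,\alpha_3\},\quad\{\alpha_1+\alpha_2,\ \alpha_2+\alpha_3\}\quad\text{in type }\mathrm{A}_3,\\
\{\alpha_2+\alpha_3,\ \alpha_2+\alpha_4\},\quad\{\alpha_1+\alpha_2+\alpha_3,\ \alpha_1+\alpha_2+\alpha_4\}\quad\text{in type }\mathrm{D}_4.
\end{gather*}
On these two summands $\omega(z,z')$ is $\tr(zz')$ or $\tr(z\bar z')$. For $z\in\breve M_\alpha$ and $z'\in\breve M_{\theta-\alpha}$, its valuation is at least $-\theta(y)+g+\frac12$ by \eqref{trace}. Being an integer, it is at least $\lceil-\theta(y)\rceil+g$. After normalizing $Z_j=\cO$, four rows of the Gram matrix are thus divisible by $t^g$.
\end{proof}

\begin{prop}\label{large}
Every non-uniform lattice $\Gamma$ in a wild group satisfies
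\[
\mu(G/\Gamma)>\frac{q^{\delta-2-d}}{b\,\tau}.
\]
\end{prop}
\begin{proof}
Let $\Lambda$ be as in lemma \ref{cusp}, let $\Lambda_Z=\Lambda\cap Z$, and let $\Lambda_V$ be the image of $\Lambda$ in $V$. Since $\Lambda$ is cocompact, $V$ is the sum of $\Lambda_V$ and a compact set. For $0\neq x\in\Lambda_V$, the map $\omega(x,\cdot):V\to Z$ is onto and sends $\Lambda_V$ into $\Lambda_Z$. So $\Lambda_Z$ is cocompact in $Z$, and consequently $\Lambda_V$ is discrete.

Let $j$ be the largest integer with $\Lambda\cap Z_j\neq1$. The group $Z_j$ is central in $U$, so it fixes every edge of $E_j$. Hence $E_j\subset H$, and $\mu(G/\Gamma)>m_j\geq m_{j+1}/b$. Moreover,
\begin{equation}\label{split}
\tau\,m_{j+1}\geq\frac{\vol(Z/\Lambda_Z)}{\vol(Z_{j+1})}\cdot\frac{\vol(V/\Lambda_V)}{\vol(V_{j+1})}.
\end{equation}
The first factor is at least $1$, because $\Lambda_Z\cap Z_{j+1}$ is trivial.

To bound the second, identify $Z_{j+1}$ with $\cO$. The subgroup $\Lambda_Z+t\cO$ of $K$ is open and does not contain $1$, so some nontrivial character $\chi$ of $K$ is trivial on it. Let $c\leq1$ be the least integer such that $\chi$ is trivial on $t^c\cO$. Give $V$ the self-dual Haar measure for the pairing $\chi\circ\omega$.

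The lattice $\Lambda_V$ is contained in its annihilator, and their covolumes have product $1$. Thus $\vol(V/\Lambda_V)\geq1$. Next let $M\supset V_{j+1}$ be given by lemma \ref{gram}, and let $M^*$ be its dual $\cO$-lattice for $\omega$. The annihilator of $M$ is $t^cM^*$, whence
\[
1=\vol(M)\vol(t^cM^*)=q^{-2dc}\,[M^*:M]\,\vol(M)^2\geq q^{4g-2d}\vol(M)^2.
\]
So the second factor in \eqref{split} is at least $q^{2g-d}=q^{\delta-2-d}$.
\end{proof}

\section{The minimal lattices of wild $\SU_3$}\label{su3}

In this section $G$ is a wild group $\SU_3$. Then $a=b=q$, $\tau=q-1$ and $\nu=(q-1)^{-2}$. The reductive quotient at a vertex is $\SL_2$ or $\operatorname{PGL}_2$. As $q$ is even, its group of points is isomorphic to $\SL_2(\F_q)$ in both cases. We write $w=2v$ for the normalized valuation of $L$, and $\fp$ for its maximal ideal.

\subsection{The uniform case}

The following lattices are the analogues of those found in \cite{Lub90} for $\SL_2$ in characteristic $2$.

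\begin{prop}\label{freeproduct}
Every uniform lattice in $G$ has covolume at least $1$. Equality holds exactly for the groups generated by two cyclic subgroups $C,C'$ of order $q+1$ fixing adjacent vertices. Such subgroups exist, and they generate $C*C'$.
\end{prop}
\begin{proof}
By lemma \ref{uniform}, a vertex stabilizer has odd order, so it embeds in $\SL_2(\F_q)$. By Dickson's classification \cite[II.8.27]{Hup}, it is cyclic of order dividing $q-1$ or $q+1$. Now \eqref{vol} gives the inequality. Equality forces one orbit of vertices of each type, with stabilizers of order $q+1$.

Since $\gcd(q+1,\tau)=1$, a group of order $q+1$ fixing a vertex acts simply transitively on the edges there. So in the case of equality the quotient graph is a single edge with trivial stabilizer, and $\Gamma=C*C'$. Conversely, by ping-pong, any two such groups at adjacent vertices generate their free product, which acts simply transitively on the edges of $X$. It is a uniform lattice of covolume $1$. The subgroups exist by the Schur--Zassenhaus theorem.
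\end{proof}

\subsection{The non-uniform case}

\begin{prop}\label{threshold}
If $\delta\geq4$, every non-uniform lattice $\Gamma$ in $G$ has covolume greater than $1$.
\end{prop}
\begin{proof}
Keep the notation of lemma \ref{cusp}, and let $\Lambda_V$ be the image of $\Lambda$ in $V=L$. We have $g\geq1$.

\emph{The last level.} Let $u(x,y)\in\Lambda$ with $x\neq0$. Its square $u(0,x\bar x)$ is a nontrivial element of $\Lambda\cap U_{2w(x)}$. Hence
\begin{equation}\label{square}
2w(x)\leq j_0.
\end{equation}
Conjugation in $U$ does not change $x$, so by \eqref{deep} this element fixes no edge of $E_{j_0}$. It follows that every edge of $E_{j_0}$ has the same stabilizer $A=\Lambda\cap Z_{j_0}$ in $\Lambda$. In particular $A\neq1$ and $E_{j_0}\subset H$. Since $\Lambda\cap Z_{j_0+1}=1$ and $w$ is even on $K^\times$, the integer $j_0$ is even, say $j_0=2h$.

By \eqref{deep} we have $V_{j_0}\subset\fp^{h+g+1}$, and by \eqref{square} we have $\Lambda_V\cap\fp^{h+1}=0$. So $\Lambda\backslash E_{j_0}$ maps onto the finite group
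\[
Q=L/(\Lambda_V+\fp^{h+g+1}),\qquad\text{and}\quad\#Q\geq q^g\geq2.
\]

\emph{An edge with stabilizer $A$.} The group $T=\Gamma_\xi/\Lambda$ has odd order and embeds in the diagonal torus, which is isomorphic to $L^\times$. It is thus a group of matrices $\operatorname{diag}(c,1,c^{-1})$ with $c\in\F_q^\times$. Such a matrix acts on $U$ by $u(x,y)\mapsto u(cx,c^2y)$. The action of $\Gamma_\xi$ on $E_{j_0}$ induces an action of $T$ on $Q$ by affine maps with linear part $c$.

Both $\Lambda_V$ and $\fp^{h+g+1}$ are vector spaces over the field $\F_2(c)$. If $c\neq1$, then $c-1$ is invertible on $Q$, so $c$ has exactly one fixed point. As $T$ is abelian, this point is the same for all $c\neq1$. Some point of $Q$ therefore has trivial stabilizer in $T$. An edge $e\in E_{j_0}$ above it has $\Gamma_e=A$.

\emph{The covolume.} Let $z$ be the endpoint of $e$ farther from $\xi$. By the maximality of $j_0$, the group $A$ acts freely on the $q$ other edges at $z$. If $\Gamma_z=A$, then \eqref{vol} gives $\mu(G/\Gamma)\geq(q+1)/\#A>1$.

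Otherwise $\Gamma_z$ acts on the orbit of $e$ as a Frobenius group with complement $A$. An abelian Frobenius complement is cyclic \cite[V.8]{Hup}, and $A$ has exponent $2$, so $\#A=2$. The group $T$ preserves $A$ and acts on it by $c^2$, which forces $T=1$. Then $\Gamma_\xi=\Lambda$ has at least $q^g$ orbits on $E_{j_0}$, all with stabilizers of order $2$. We conclude that $\mu(G/\Gamma)>m_{j_0}\geq q^g/2\geq1$.
\end{proof}

\begin{prop}\label{deltatwo}
If $\delta=2$, then $G$ contains a non-uniform lattice of covolume $\nu$.
\end{prop}
\begin{proof}
We can choose $t$ so that $L=K(\lambda)$ with $\lambda^2+\lambda=t^{-1}$. Then $w(\lambda)=-1$ and $\bar\lambda=\lambda+1$, so the group $\Gamma=\SU_3(\F_q[\lambda])$ is discrete. We check the conditions of lemma \ref{ray} with $f_i=e_{-i}$.

The matrices $\operatorname{diag}(c,1,c^{-1})$, $c\in\F_q^\times$, give (a). The copy of $\SL_2(\F_q)$ in the four corner entries gives (b). For $i\geq0$ and $\beta\in\F_q$, the elements
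\[
u(0,\beta t^{-i})\qquad\text{and}\qquad u(\beta\lambda^i,\ \beta^2\lambda t^{-i})
\]
of $\Gamma$ represent $U_{-2i}/U_{-2i+1}$ and $U_{-2i-1}/U_{-2i}$ respectively. This gives (c).
\end{proof}

\section{The minimal lattices need not be arithmetic}\label{arith}

A lattice $\Gamma$ is \emph{arithmetic} if $K$ is the completion of a global field $k$ at a place $v_0$, and $\Gamma$ is commensurable with a $\{v_0\}$-arithmetic subgroup of a $k$-form $\bG_k$ of $\bG$. Such a lattice is uniform only if $\bG_k$ is anisotropic \cite{Har69}. By a theorem of Harder \cite{Har75}, an anisotropic absolutely almost simple group over a global function field has type $\mathrm A$. In particular, no uniform lattice in a group of type ${}^2\mathrm{D}_4$ is arithmetic.

\begin{prop}\label{nonarith}
Let $G$ be a wild group $\SU_3$ with $q>2$. A uniform lattice $\Gamma$ containing an element $\gamma$ of order $q+1$ is not arithmetic.
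\end{prop}
\begin{proof}
The element $\gamma$ has odd order, so it is semisimple. The coefficients of its characteristic polynomial are elements of $L$ algebraic over $\F_2$. They lie in $\F_q$, so they are fixed by conjugation. As $\gamma$ is unitary, its eigenvalues are stable under inversion. They are therefore $\zeta,1,\zeta^{-1}$, with $\zeta$ of order $q+1$.

Suppose that $\Gamma$ is arithmetic. Hermitian forms in three variables over global function fields are isotropic, so $\bG_k=\SU_1(D)$ for a division algebra $D$ of degree $3$ over a quadratic extension $l$ of $k$. The element $\gamma$ normalizes a finite index subgroup of $\Gamma$ contained in $\bG_k(k)$. This subgroup is Zariski dense, so conjugation by $\gamma$ is defined over $k$. The image of $\gamma$ in the adjoint group is thus represented by an element of $D^\times$, whose eigenvalues have the form $c\zeta,c,c\zeta^{-1}$.

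These are distinct and $D$ is a division algebra of prime degree, so they are the roots of an irreducible separable cubic over $l$. Its Galois group permutes them transitively. The square of the root $c$ is the product of the other two roots, so the same holds for $c\zeta$. This says $\zeta^3=1$, contrary to $q>2$.
\end{proof}

\section{Conclusion}

Part (i) of the theorem follows from propositions \ref{bound} and \ref{loop}.

For part (ii), note that a wild group has rank at most $3$ over $\breve K$, so $\tau\leq(q+1)^3\leq q^5$. Each branching number is the order of the unipotent radical of a Borel subgroup in a reductive quotient. This radical has dimension at most $\dim U\leq9$, so $b\leq q^9$. If $\delta\geq40$, proposition \ref{large} shows that every non-uniform lattice has covolume greater than
\[
q^{40-2-4-9-5}=q^{20}>(q^9+1)^2\geq(a+1)(b+1).
\]
By lemma \ref{uniform}, there is a uniform lattice of covolume $(a+1)(b+1)$, and the covolumes of uniform lattices form a discrete set. The minimum over all lattices is therefore attained, and only by uniform ones. In type ${}^2\mathrm{D}_4$ these are not arithmetic, by section \ref{arith}.

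In part (iii), the case $\delta=2$ follows from propositions \ref{bound} and \ref{deltatwo}. The case $\delta\geq4$ follows from propositions \ref{freeproduct}, \ref{threshold} and \ref{nonarith}. The theorem is proved.\qed

\end{document}
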